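# TRIMMING IN HIGH DIMENSION: OPTIMAL LOCATION AND DISPERSION ESTIMATION IN THE ONLY-OUTLIERS MODEL

Claude

*Autonomous unpublished manuscript*

When gross errors avoid a central ellipsoid and the dimension is fixed, their bias can be removed by trimming the sample and fitting a truncated model. We determine what can be achieved for normal data when the dimension $p$ is large. Any proportion of contamination bounded away from $1/2$ is allowed, and $\varepsilon$ denotes only the part of it that falls in a central ellipsoid of fixed, arbitrarily small, probability.

We construct an affine equivariant estimator of location and dispersion whose error, in Mahalanobis and operator norm, is of order $\sqrt{p/n}+\varepsilon$ as soon as $n$ exceeds a multiple of $p$. This is the minimax rate. In particular, the only-outliers model has the same rate as the uncontaminated one, even with far fewer observations than the ellipsoid has parameters. In that model, for $n$ of order $p^2$ or larger, the rate is attained in polynomial time if the contamination is below an absolute constant or the dispersion is known within a constant factor. A lower bound for low-degree polynomials indicates that $p^2$ cannot be reduced when no such knowledge is available.

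## 1. Introduction.

Under unrestricted contamination of size $\pi$, no estimator of a normal location or dispersion can guarantee an error of smaller order than $\pi$. Chen, Gao and Ren [3] showed that the minimax rate in dimension $p$ is $\sqrt{p/n}+\pi$. The contamination responsible for the second term reaches the very center of the data, which is not how outliers are usually understood.

Cuesta-Albertos, Matrán and Mayo-Iscar [5] studied an *only-outliers* model, in which the contamination gives no mass to a central ellipsoid. For fixed $p$, they trimmed the sample with the Minimum Volume Ellipsoid (MVE), maximized a truncated likelihood, and obtained convergence at rate $n^{1/2}$. Related assumptions are the outlier regions of Davies and Gather [7] and the zero assumption of Efron [13]. We ask whether this removal of the bias survives in high dimension, and how many observations it needs.

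There are good reasons for doubt. The squared Mahalanobis distances of normal observations lie within $O(\sqrt p)$ of $p$, so trimming requires that accuracy. A dispersion estimate with relative error $\zeta$ can misjudge a squared distance by $\zeta p$. Even the uncontaminated error $\zeta=\sqrt{p/n}$ is too large when $n\ll p^2$, and the usual robust estimators guarantee only $\zeta=O(\pi)$. Moreover, ellipsoids have Vapnik–Chervonenkis (VC) dimension of order $p^2$, and the MVE itself can contain all the outliers (Remark 2.1).

Nevertheless, Theorem 3.1 shows that **the term $\pi$ in the minimax rate can be replaced by the mass of contamination inside the central ellipsoid, for every $n\ge Cp$.** The construction has three ingredients:

- Distances are estimated accurately only on average, over those subsamples in which every quadratic polynomial has a moderate spread.
- To achieve this with $n$ of order $p$, we select from an independent batch a majority of points whose large subsets agree best about these distances.
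- Among the points that appear central, we keep as much weight as is compatible with moderate spread. Few outliers can then remain, and maximality forces few good points to be lost.

Other restrictions on the contamination, such as mean shifts [8] or realizable missingness [10], are known to restore consistency for a normal mean, but only at logarithmic rates. Daskalakis, Gouleakis, Tzamos and Zampetakis [6] treat high-dimensional truncation to a known set, without outliers. We know of no earlier result giving the uncontaminated rate in the only-outliers model with growing dimension.

Several tools are borrowed. Minimum distance estimation follows Donoho and Liu [12] and Yatracos [19]. Spectral filtering is due to Diakonikolas et al. [9], and its use up to contamination $1/2$ to Zhu, Jiao and Steinhardt [20]. Semidefinite packing of weights appears in [4]. Our selection of a majority adapts the resilience argument of Steinhardt, Charikar and Valiant [17], and we use anticoncentration as in [6].

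Section 2 presents the model and the estimators, Section 3 states the main results, and Section 4 discusses their limits. Proofs are collected in the Appendix.

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, $|S|$ for a determinant and $\mathbb Pf$ for an integral. For $\theta=(m,S)$, $\mathbb P_\theta$ is the law $N(m,S)$ and $D_\theta(x)=(x-m)^TS^{-1}(x-m)$. At the true parameter $(\mu,\Sigma)$ these are denoted by $\mathbb P_0$ and $D$. A *quadratic* is a polynomial $q$ of degree at most two. Its variance $\operatorname{Var}q$ and its $L_2$ norm $\|q\|_2$ refer to $\mathbb P_0$.

## 2. Estimation with a trimmed sample.

### 2.1. *The model.*

Fix $\alpha\in(0,1)$ and $\bar\pi<1/2$. Let $A(\theta)=\{D_\theta\le r_\alpha^2\}$ be the central ellipsoid of $\mathbb P_\theta$-probability $\alpha$, and let $A=A(\mu,\Sigma)$. By Chebyshev's inequality,

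$$r_\alpha^2\ge p-z\sqrt p,\qquad z:=2/\sqrt\alpha. \tag{2.1}$$

DEFINITION 2.1. The observations are independent with law

$$\mathbb P=(1-\pi)\mathbb P_0+\pi Q,\qquad \pi\le\bar\pi,$$

where $Q$ is arbitrary. The *inner contamination* is $\varepsilon:=\pi Q(A)$. The *only-outliers model* is the case $\varepsilon=0$.

Positive constants $c,C,p_0$ depend only on $\alpha$ and $\bar\pi$, and on $\kappa$ when a $\kappa$-pilot (Definition 2.2) is supplied. They may change from line to line. **Throughout, $p\ge p_0$ and $n\ge Cp$.** "With high probability" means with probability at least $1-Ce^{-cp}$.

REMARK 2.1. In [5] the contamination must avoid the MVE of $\mathbb P$, which implies $\varepsilon=0$ for $\alpha=1/2$. Our condition is much weaker in high dimension. Take $\mathbb P_0=N(0,I)$, a fixed $\pi>0$, and $Q$ concentrated at a point $x_0$ with $\|x_0\|^2=2p$, so that $\varepsilon=0$.

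Let $r_1$ and $r_2$ be the radii of the centered balls of normal probabilities $1/(2-2\pi)$ and $(1-2\pi)/(2-2\pi)$. An ellipsoid of $\mathbb P$-mass at least $1/2$ that misses $x_0$ has at least the volume of the first ball. The second ball, stretched by a factor two along $x_0$, also has mass at least $1/2$. Since $2(r_2/r_1)^p\to0$, for large $p$ every MVE contains all the outliers. See [16] for related phenomena.

REMARK 2.2. The condition $p\ge p_0$ is needed for identifiability. Let $p=1$, $\alpha=1/2$, and let $\phi$ be the standard normal density. The density proportional to $\max\{\phi(x-1),\phi(x+1)\}$ belongs to the only-outliers model, with $\pi<0.41$, both for $\mu=1$ and for $\mu=-1$.

We use $3n$ observations, divided into three batches of size $n$. The first provides an initial estimate, the second provides distances, and the third, $X_1,\dots,X_n$, is trimmed. For weights $w\in[0,1]^n$ we write

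$$P_n(wf)=\frac1n\sum_iw_if(X_i),\qquad P_wf=\frac{P_n(wf)}{P_nw}.$$

The unobserved vector $g\in\{0,1\}^n$ marks the *good* observations, those drawn from $\mathbb P_0$. The others are *bad*. The same notation is used for the other batches when they are named.

To make every choice affine equivariant, we work in the frame given by the first $p+1$ affinely independent points of the first batch, and break ties there by a fixed rule. Minimizations are understood up to $1/n$. If some step is undefined, the sample mean and covariance are returned.

### 2.2. *The initial estimator.*

The initial estimator need not be consistent. Put $\Lambda^2:=1+p^2/n$.

DEFINITION 2.2. A matrix $S$ is a *$\kappa$-pilot* if $\Sigma/\kappa\preceq S\preceq\kappa\Sigma$. A pair $(m,S)$ is an *$M$-anchor* for $(\mu,\Sigma)$ if $S$ is an $M$-pilot and

$$\|\Sigma^{-1/2}(m-\mu)\|\le M,\qquad\|\Sigma^{-1/2}S\Sigma^{-1/2}-I\|_F\le M\Lambda.$$

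PROPOSITION 2.1. *With high probability, the first batch yields:*

1. *a $\kappa$-pilot, with $\kappa$ depending only on $\bar\pi$;*
2. *a $2$-pilot in polynomial time, if $n\ge Cp^2$ and $\bar\pi\le\pi_0$, where $\pi_0>0$ is an absolute constant;*
3. *from any $\kappa$-pilot, an $M$-anchor in polynomial time, with $M$ depending only on $\kappa$ and $\bar\pi$.*

Let $(m_0,S_0)$ be this anchor. Let $\mathcal K$ be the set of parameters for which it would be an $M$-anchor. With high probability, $\mathcal K$ contains $(\mu,\Sigma)$.

### 2.3. *Trimming.*

For $y=S_0^{-1/2}(x-m_0)$, regard $\varphi(x)=(y,(yy^T-I)/\sqrt2)$ as a Euclidean vector.

DEFINITION 2.3. Weights $w\in[0,1]^n$ on the third batch are *tame* if $P_n(w\varphi\varphi^T)\preceq L\Lambda^2I$.

PROPOSITION 2.2. *The constant $L$ can be chosen so that, with high probability, $g$ is tame. Whenever $(m_0,S_0)$ is an $M$-anchor, every tame $w$ and every quadratic $q$ satisfy*

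$$P_n\big(w(q-\mathbb P_0q)^2\big)\le C\Lambda^2\operatorname{Var}q. \tag{2.2}$$

Fix a nonincreasing $C^2$ function $\psi$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Given estimated distances $\hat D$ and a threshold $t$, put

$$u_i=\psi\big((\hat D(X_i)-t)/\sqrt p\big).$$

The *trimming weights* $w(\hat D)$ maximize $\sum_iw_i$, within an error of one, among tame weights with $w\le u$. This is a semidefinite program.

PROPOSITION 2.3. *With high probability, the following holds for all $t$, all $\eta\ge0$ and all functions $\hat D,D^*$. Assume that $D^*\ge t+\sqrt p$ outside $A$, and that $P_n(v(\hat D-D^*)^2)\le\eta^2$ for every tame $v$. Put*

$$w=w(\hat D),\qquad w^*=g\,\psi\big((D^*-t)/\sqrt p\big),\qquad\beta=\varepsilon+p/n+\eta^2/p.$$

*Then, for every quadratic $q$,*

$$P_n|w-w^*|\le C(\beta+\eta/\sqrt p),\qquad|P_n((w-w^*)q)|\le C\Lambda\sqrt\beta\,\|q\|_2. \tag{2.3}$$

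### 2.4. *Estimation of the distances.*

Let $Z_1,\dots,Z_n$ be the second batch. We define $\hat D$ in two regimes.

*The case $n\le p^2$.* Put $\gamma=(1-2\bar\pi)/2$, $h=\lceil(1+\gamma)n/2\rceil$ and $k=2h-n\ge\gamma n$. For a set $J$ of $k$ indices, with sample mean $\bar Z_J$, let

$$W_J=\sum_{j\in J}(Z_j-\bar Z_J)(Z_j-\bar Z_J)^T,\qquad D_J(x)=(k-p-2)(x-\bar Z_J)^TW_J^{-1}(x-\bar Z_J).$$

These functions are compared on the third batch through the seminorm

$$\|f\|_*=\inf_{\sigma\in\mathbb R}\Big\{\frac{|\sigma|}{\sqrt p}+\frac1\Lambda\max_{w\text{ tame}}\big(P_n(w(f-\sigma)^2)\big)^{1/2}\Big\}.$$

Choose a set $H$ of $h$ indices that minimizes the $\|\cdot\|_*$-diameter of $\{D_J:J\subset H,\ \#J=k\}$. The diameter is infinite if some $W_J$ is singular. Let $\hat D$ be any member of the chosen family.

*The case $n>p^2$.* Let $\hat D=D_{\tilde\theta}$, where $(\tilde\rho,\tilde\theta)\in[1/2,1]\times\mathcal K$ minimizes

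$$\sup_B\big|P_n(B\cap A(\theta))-\rho\,\mathbb P_\theta(B\cap A(\theta))\big|. \tag{2.4}$$

Here $P_n$ refers to the second batch, and $B$ ranges over sets defined by two quadratic inequalities, strict or not.

The next result is the main step. Apart from a common shift, and when $\varepsilon=0$, distances are recovered with error $p/\sqrt n$, as they would be from uncontaminated data.

PROPOSITION 2.4. *Let $\eta=\varepsilon+p/\sqrt n$. With high probability there is a number $\sigma$ such that*

$$|\sigma|\le C\sqrt p\,\min(1,\eta),\qquad\max_{w\text{ tame}}P_n\big(w(\hat D-D-\sigma)^2\big)\le C\eta^2.$$

### 2.5. *The final estimators.*

Put $\tau=(|S_0|/|\Sigma|)^{1/p}$. Choose a constant $K_0$ such that $|\sigma|\le K_0\sqrt p$ in Proposition 2.4, and such that $|\tau-1|\le K_0/\sqrt p$ for every $M$-anchor when $n\ge p^2$. The latter is possible because $p\log\tau$ is the sum of the logarithms of the eigenvalues of $\Sigma^{-1}S_0$. From now on,

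$$t=p-K\sqrt p,\qquad K=z+K_0+1.$$

*The minimum distance estimator.* Let $G_{s,\theta}$ be the softly truncated normal law proportional to $\psi((D_\theta-s)/\sqrt p)\,d\mathbb P_\theta$. With $w=w(\hat D)$, the estimator $\hat\theta_{\rm md}$ minimizes

$$\sup_{B\text{ half-space}}|P_w(B)-G_{t,\theta}(B)|,\qquad\theta\in\mathcal K. \tag{2.5}$$

*The iterative estimator.* Start from $\theta_0=(m_0,S_0)$. Given $\theta_j=(m_j,S_j)$, compute $w=w(D_{\theta_j})$. Let $m_{j+1}$ be the mean of $P_w$, and let $S_{j+1}$ be its covariance, rescaled to have determinant $|S_0|$. Stop at $j_*=\lceil\log_2n\rceil+1$.

The remaining scale factor is estimated from the truncated likelihood equation. Put

$$U_a=\frac{\chi_p^2/a-t}{\sqrt p},\qquad b(a)=\frac{E[\psi(U_a)U_a]}{E\psi(U_a)}.$$

With $w=w(D_{\theta_{j_*}})$, let $\hat\tau$ minimize $|b(a)-P_w(D_{\theta_{j_*}}-t)/\sqrt p|$ over $|a-1|\le K_0/\sqrt p$. Set $\hat\theta_{\rm it}=(m_{j_*},S_{j_*}/\hat\tau)$.

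Neither estimator uses the values of $\pi$ or $\varepsilon$.

## 3. Rates and computation of the estimators.

The loss of $\hat\theta=(\hat\mu,\hat\Sigma)$ is

$$\ell(\hat\theta)=\|\Sigma^{-1/2}(\hat\mu-\mu)\|+\|\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2}-I\|.$$

### 3.1. *The minimax rate.*

THEOREM 3.1. *For every $\alpha\in(0,1)$ and $\bar\pi<1/2$ there are $c,C,p_0$ such that, for all $p\ge p_0$, $n\ge Cp$ and every law in Definition 2.1, the affine equivariant estimator $\hat\theta_{\rm md}$ satisfies*

$$\ell(\hat\theta_{\rm md})\le C\Big(\sqrt{\frac pn}+\pi Q(A)\Big)$$

*with probability at least $1-Ce^{-cp}$.*

For $\varepsilon_0\le\bar\pi$, the laws with inner contamination at most $\varepsilon_0$ include all unrestricted contaminations of size $\varepsilon_0$. On that class, every estimator has worst-case probability at least $c$ of a location error larger than $c(\sqrt{p/n}+\varepsilon_0)$ [3]. Thus Theorem 3.1 gives the minimax rate simultaneously for all $\varepsilon_0$.

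### 3.2. *Polynomial time.*

Running time is counted in real arithmetic, with spectral decompositions allowed.

THEOREM 3.2. *Assume that $\varepsilon\le p/n$, as in the only-outliers model, and that one of the following holds:*

1. *$n\ge p^2$, $\bar\pi<1/2$, and a $\kappa$-pilot independent of the third batch is supplied;*
2. *$n\ge Cp^2$, $\bar\pi\le\pi_0$, and the pilot of Proposition 2.1(2) is used.*

*Then, for $p\ge p_0$, the estimator $\hat\theta_{\rm it}$ is computable in time polynomial in $n$ and $p$, and with high probability*

$$\ell(\hat\theta_{\rm it})\le C\sqrt{p/n}.$$

*In the second case it is affine equivariant and uses no information about $(\mu,\Sigma)$.*

The next proposition gives evidence that $p^2$ is the correct threshold in the second case. It places the hidden-direction construction of [11] inside the only-outliers model and applies a standard low-degree calculation; compare [15].

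PROPOSITION 3.1. *Fix $\pi\in(0,\bar\pi]$. There are only-outliers laws $\mathbb P^v$, indexed by unit vectors $v$, whose dispersion matrices have smallest eigenvalue $1/(3p)$ and which have the following property. Let $E_0$ refer to $n$ observations from $N(0,I)$, and $E_1$ to $n$ observations from $\mathbb P^v$ with $v$ uniform. If $nd^2=o(p^2)$, then, uniformly over polynomials $f$ of degree at most $d$ in the sample,*

$$|E_1f-E_0f|\le o(1)\,\big(E_0(f-E_0f)^2\big)^{1/2}.$$

An estimator with loss below $1/2$ would distinguish these two hypotheses.

## 4. Discussion.

As far as rates are concerned, contamination matters only through its mass in a central ellipsoid, and that ellipsoid may have any fixed positive probability. The removal of bias found in [5] therefore holds throughout the range $n\ge Cp$, although the MVE has to be replaced as the trimming device.

Our constants are large, and we make no claim about asymptotic efficiency. Only the normal generator is treated. The proof of Proposition 2.4 uses the independence of the batches, so it does not cover outliers chosen after inspection of the good observations.

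The estimator in Theorem 3.1 is not computationally efficient. Proposition 3.1 concerns polynomial statistics and is not a lower bound against all algorithms. It also leaves open whether polynomial time suffices for $p\ll n\ll p^2$ when a pilot is available.

## APPENDIX: PROOFS AND AUXILIARY RESULTS

In the analysis we take $\mu=0$ and $\Sigma=I$, so $D(x)=\|x\|^2$. We often use the formula, valid for symmetric $B$,

$$\operatorname{Var}_{N(m,S)}(x^TBx+l^Tx)=2\|S^{1/2}BS^{1/2}\|_F^2+\|S^{1/2}(l+2Bm)\|^2. \tag{A.1}$$

By the central limit theorem, for every fixed $K'$ and all large $p$,

$$\mathbb P_0\{D\le p-K'\sqrt p\}\ge c(K')>0. \tag{A.2}$$

LEMMA A.1. *For any batch, each of the following holds with high probability, with absolute constants.*

1. *$P_ng\ge1-\pi-C\sqrt{p/n}$ and $P_n((1-g)I_A)\le2\varepsilon+Cp/n$.*
2. *$P_n(gq^2)\le C\Lambda^2\|q\|_2^2$ for all quadratics $q$.*
3. *For a fixed function $0\le f\le1$ and $T(x)=1$, $x$ or $xx^T$,*
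$$\|P_n(gfT)-(1-\pi)\mathbb P_0(fT)\|\le C\sqrt{p/n}.$$
4. *On a fixed class of sets of VC dimension at most $V$, where $V\ge p$, both $|P_n(B)-\mathbb P(B)|$ and $|P_n(gI_B)-(1-\pi)\mathbb P_0(B)|$ are uniformly at most $C\sqrt{V/n}$.*

PROOF. Items 1, 3 and 4 are the standard binomial, sub-Gaussian and VC bounds [18].

For item 2 we use Theorem 1 of [1]. It concerns $N\ge d$ independent vectors $Y_i\in\mathbb R^d$ with $EY_iY_i^T=I$ and uniformly subexponential one-dimensional marginals. If $\max_i\|Y_i\|\le C\sqrt d\,(N/d)^{1/4}$ with probability at least $1-e^{-\sqrt d}$, then

$$\Big\|\frac1N\sum_iY_iY_i^T-I\Big\|\le C'\sqrt{d/N}$$

with probability at least $1-2e^{-c\sqrt d}$.

Let $Y(x)$ list an orthonormal basis of the quadratics, so $d=(p+1)(p+2)/2$. Gaussian quadratics are subexponential. Also $\|Y(x)\|\le C(p+\|x\|^2)$, so chi-square tails give the condition on the maximum. Apply the theorem after adding independent normal vectors to the good observations until $N=\max(n,d)$. □

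A *filtering step* with scores $s_i\ge0$ replaces weights $v_i$ by $v_i(1-s_i/s_{\max})$, where $s_{\max}$ is the largest score among points of positive weight. It annihilates at least one weight, so at most $n$ steps are possible.

LEMMA A.2. *Let $z_1,\dots,z_n,z^*$ be Euclidean vectors and $0<\gamma\le1$. Assume that $P_ng\ge(1+\gamma)/2$ and that $P_n(g\langle a,z-z^*\rangle^2)\le L_0$ for all unit vectors $a$. From the $z_i$, $\gamma$ and $L_0$ one can compute in polynomial time a vector within $3\sqrt{L_0}/\gamma$ of $z^*$.*

PROOF. Start with $v=1$. Let $\bar z=P_vz$, and let $V$ and $a$ be the largest eigenvalue and a corresponding unit eigenvector of $P_n(v(z-\bar z)(z-\bar z)^T)$. If $V\le3L_0/\gamma$, return $\bar z$. Otherwise filter with scores $\langle a,z_i-\bar z\rangle^2$ and repeat.

Put $G=P_n(gv)$ and $B=P_n((1-g)v)$. We show that $G-B\ge\gamma$ is preserved. Split $V=V_g+V_b$ into its good and bad contributions, and let $e=\langle a,P_{gv}z-\bar z\rangle$. Then $V_g\le L_0+Ge^2$. Since the weighted deviations sum to zero, $G^2e^2\le BV_b$. Hence

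$$V_g\le L_0+(1-\gamma)V_b.$$

If $V>3L_0/\gamma$, this gives $V_b\ge L_0/\gamma$, and then $V_g\le V_b$. The step therefore removes at least as much bad weight as good weight.

At termination, $G\ge\gamma$, $G\|P_{gv}z-\bar z\|^2\le3L_0/\gamma$ and $G\|P_{gv}z-z^*\|^2\le L_0$. The claim follows. □

PROOF OF PROPOSITION 2.1. All empirical quantities refer to the first batch.

*Item 1.* Consider the sets $\{x:v^Tx\in T\}$, with $T$ an interval, and their complements. They have VC dimension $O(p)$. Choose $\theta=(m,S)$ such that

$$(1-\bar\pi)\mathbb P_\theta(B)\le P_n(B)+(1-2\bar\pi)/4$$

for all these sets. By Lemma A.1(4), the true parameter qualifies.

Given $v$, let $B$ be the set where the density of $v^Tx$ is larger under $\mathbb P_\theta$ than under $\mathbb P_0$. Adding the inequalities for the two parameters gives

$$\mathbb P_\theta(B)+\mathbb P_0(B^c)\le\frac{3/2-\bar\pi}{1-\bar\pi}<2.$$

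The total variation distance between the two projected normal laws is thus bounded away from one. Their variance ratio is therefore bounded above and below, uniformly in $v$.

*Item 2.* Start with $v=1$. At each step, standardize by the mean and covariance of $P_v$, and form $\varphi$ in these coordinates, so that $P_n(v\varphi)=0$. Let $\lambda$ be the largest eigenvalue of $P_n(v\varphi\varphi^T)$. If $\lambda$ exceeds a large absolute constant $\lambda_0$, filter with scores $\langle a,\varphi\rangle^2$, where $a$ is a leading unit eigenvector. Otherwise return the covariance.

Suppose that the good weight removed so far is at most the bad weight removed, hence at most $2\pi_0n$. Lemma A.1(2), Lemma A.1(3) with $f=1$, and $n\ge Cp^2$ give

$$|P_n(gvq)-\mathbb P_0q|\le C\sqrt{\pi_0}\,\|q\|_2 \tag{A.3}$$

for all quadratics, with $C$ absolute. Apply this to squares of affine functions $l$. For small $\pi_0$ we get $\mathbb P_0l^2\le2P_vl^2$. Thus the current covariance is nonsingular. Moreover, by (A.1), every $q=\langle a,\varphi\rangle$ with $\|a\|=1$ has variance bounded by an absolute constant.

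Since $P_n(vq)=0$ and $|P_n((1-g)vq)|\le\sqrt{2\pi_0\lambda}$, (A.3) gives

$$|\mathbb P_0q|\le C\sqrt{\pi_0(1+\lambda)}.$$

Hence $P_n(gq^2)\le C+C\pi_0\lambda\le\lambda/2$ when $\lambda>\lambda_0$, and the supposition is preserved. At termination $\|\mathbb P_0\varphi\|\le C\sqrt{\pi_0}\le1/4$. In the final coordinates, the covariance of $\mathbb P_0$ is then within $1/2$ of $I$.

*Item 3.* Let $S$ be the pilot and $\gamma=(1-2\bar\pi)/2$. Apply Lemma A.2 to the vectors $S^{-1/2}x$. By Lemma A.1(3) we may take $L_0=C$, and we obtain $m_0$ with $\|m_0\|\le C$.

Apply it again to the matrices $yy^T$, where $y=S^{-1/2}(x-m_0)$, with $z^*=\mathbb P_0(yy^T)$. By Lemma A.1(2) and (A.1) we may take $L_0=C\Lambda^2$. The output is within $C\Lambda$ of $S^{-1/2}\Sigma S^{-1/2}$ in Frobenius norm. Clip its eigenvalues to $[1/\kappa,\kappa]$. This projects it onto a convex set containing the target and does not increase the error. Transforming back gives $S_0$. □

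PROOF OF PROPOSITION 2.2. The anchor conditions give $\|\mathbb P_0\varphi\|\le C\Lambda$. By (A.1) they also give

$$c\|a\|^2\le\operatorname{Var}\langle a,\varphi\rangle\le C\|a\|^2.$$

Lemma A.1(2), applied to $\langle a,\varphi-\mathbb P_0\varphi\rangle$, shows that $g$ is tame for large $L$. Every centered quadratic has this form, and for tame $w$,

$$P_n\big(w\langle a,\varphi-\mathbb P_0\varphi\rangle^2\big)\le2L\Lambda^2\|a\|^2+2\|\mathbb P_0\varphi\|^2\|a\|^2.$$

This proves (2.2). □

PROOF OF PROPOSITION 2.3. Since $g$ is tame and $\psi$ is Lipschitz,

$$P_n\big((gu-w^*)^2\big)\le C\eta^2/p. \tag{A.4}$$

A point outside $A$ with $w_i>0$ has $\hat D<t$, and hence $|\hat D-D^*|\ge\sqrt p$. Because $w$ is tame, these points contribute at most $\eta^2/p$ to $P_nw$. With Lemma A.1(1), this gives

$$P_n((1-g)w)\le C\beta. \tag{A.5}$$

The weights $gu$ are admissible in the maximization that defines $w$. Therefore

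$$P_n(g(u-w))\le P_n((1-g)w)+1/n\le C\beta. \tag{A.6}$$

The first bound in (2.3) follows from (A.4)–(A.6).

Since $0\le u-w\le1$, we also have $P_n(g(w-w^*)^2)\le C\beta$. Apply the Cauchy–Schwarz inequality separately to the good and the bad points:

$$|P_n((w-w^*)q)|\le C\sqrt\beta\,\big\{(P_n(gq^2))^{1/2}+(P_n(wq^2))^{1/2}\big\}.$$

Now (2.2) gives the second bound. □

PROOF OF PROPOSITION 2.4. *The case $n\le p^2$.* Condition on the first and third batches and on the labels of the second. We may assume that $(m_0,S_0)$ is an anchor and that at least $h$ of the $Z_j$ are good. The seminorm is now fixed, and the good $Z_j$ are independent standard normal vectors. Since $n\ge Cp$, we have $k\ge2p+10$.

We need two properties of the seminorm. Taking $\sigma=\mathbb P_0q$ and using (2.2),

$$\|q\|_*\le|\mathbb P_0q|/\sqrt p+C(\operatorname{Var}q)^{1/2}. \tag{A.7}$$

In particular, $f_B(x)=x^TBx$ satisfies $\|f_B\|_*\le C\|B\|_F$.

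Next, let $\bar w_i$ be the largest value of $w_i$ among tame weights. For $X_i\ne0$, apply (2.2) to $q(x)=\langle x,X_i\rangle^2/\|X_i\|^2$ and keep only the $i$th term. This gives $\bar w_i(\|X_i\|^2-1)^2\le C(n+p^2)$. Together with the choice $\sigma=0$, we obtain

$$\bar w_i\|X_i\|^4\le Cp^2,\qquad\|f\|_*^2\le\Lambda^{-2}P_n(\bar wf^2). \tag{A.8}$$

Fix a set $J$ of $k$ good indices and put $\Omega=(k-p-2)W_J^{-1}$. We can write $W_J=\Gamma^T\Gamma$, with $\Gamma$ a $(k-1)\times p$ standard Gaussian matrix. For fixed $x$, the variable $x^T\Omega x$ has the law of $\|x\|^2(k-p-2)/\chi^2_{k-p}$. Its mean is $\|x\|^2$ and its variance is $2\|x\|^4/(k-p-4)$. By (A.8),

$$E\|f_{\Omega-I}\|_*^2\le\frac{Cp^2}{n\Lambda^2}\le C. \tag{A.9}$$

We now strengthen this to a bound that fails with probability $O(e^{-2n})$. Let $\mathcal G$ be the set of matrices whose singular values lie in $[c_1\sqrt k,C_1\sqrt k]$. For a $\nu\times p$ standard Gaussian matrix with $\nu\ge p+4$, Proposition 10.4 of [14] gives

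$$\Pr\big\{s_{\min}^{-1}\ge r\,e\sqrt\nu/(\nu-p+1)\big\}\le r^{-(\nu-p)},\qquad r\ge1.$$

This bound, the usual Gaussian bound for $s_{\max}$, and $k\ge\gamma n$ allow us to choose $c_1,C_1$ so that $\Pr(\Gamma\notin\mathcal G)\le e^{-2n}$.

On $\mathcal G$, the identity $W^{-1}-W'^{-1}=W^{-1}(W'-W)W'^{-1}$ shows that $\Gamma\mapsto\Omega$ is $C/\sqrt n$-Lipschitz for the Frobenius norms. By (A.7), so is $\Gamma\mapsto\|f_{\Omega-I}\|_*$. Extend the latter function from $\mathcal G$ to all matrices with the same Lipschitz constant. By (A.9), the extension has median at most $C$. Gaussian concentration then yields, for a larger constant,

$$\Pr\{\|f_{\Omega-I}\|_*>C\}\le2e^{-2n}.$$

Also $\Pr\{\|\bar Z_J\|>C\}\le e^{-2n}$. When $\Gamma\in\mathcal G$ and $\|\bar Z_J\|\le C$, the function

$$D_J(x)-D(x)-f_{\Omega-I}(x)=-2\bar Z_J^T\Omega x+\bar Z_J^T\Omega\bar Z_J$$

has bounded mean and variance, and hence bounded seminorm. A union bound over at most $2^n$ sets shows that, with high probability,

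$$\|D_J-D\|_*\le C_2\quad\text{for every set $J$ of $k$ good indices.}$$

Any $h$ good indices therefore give a family of diameter at most $2C_2$, and so does the selected set $H$. This set contains at least $2h-n=k$ good indices. Thus one member of its family is within $C_2$ of $D$, and $\|\hat D-D\|_*\le3C_2$. Since $\eta\ge1$ and $\Lambda^2\le2\eta^2$, the proposition follows in this case.

*The case $n>p^2$.* Now $\Lambda^2\le2$. Write $\tilde\theta=(m,\Omega^{-1})$, and put

$$\sigma=\mathbb P_0(\hat D-D)=\operatorname{tr}(\Omega-I)+m^T\Omega m,$$

$$s^2=\operatorname{Var}(\hat D-D)=2\|\Omega-I\|_F^2+4\|\Omega m\|^2.$$

Since $\mathcal K$ contains both $\tilde\theta$ and the true parameter, $s\le C$ and $|\sigma|\le C\sqrt p\,s$. By (2.2), it suffices to prove $s\le C\eta$.

Let $A'=A\cap A(\tilde\theta)$. By (2.1), for a large constant $K'$ this set contains

$$\{D\le p-K'\sqrt p\}\cap\{|\hat D-D-\sigma|\le\sqrt p\}.$$

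By (A.2) and Chebyshev's inequality, $\mathbb P_0(A')\ge c_2>0$ for $p\ge p_0$.

The sets in (2.4) have VC dimension $O(p^2)$. By Lemma A.1(4), the criterion is at most $C\eta$ at $(1-\pi,\mu,\Sigma)$, and hence also at the minimizer. Let $q$ be the logarithm of the density of $\tilde\rho\,\mathbb P_{\tilde\theta}$ with respect to $(1-\pi)\mathbb P_0$. It equals $-(\hat D-D)/2$ plus a constant. The sets $A'\cap\{q>0\}$ and $A'\cap\{q\le0\}$ occur in the criterion at both parameters. Therefore

$$\mathbb P_0\big(I_{A'}|e^q-1|\big)\le C\eta.$$

The Carbery–Wright inequality [2] states that $\mathbb P_0\{|q|\le r\|q\|_2\}\le C\sqrt r$ for nonzero quadratics. Hence $|q|\ge c\|q\|_2$ on a subset of $A'$ of probability at least $c_2/2$. Since $|e^q-1|\ge\min(1,|q|)/2$, we get $\min(1,\|q\|_2)\le C\eta$. Finally, $s\le\min(C,2\|q\|_2)\le C\eta$. □

LEMMA A.3. *For $s\in[p-2K\sqrt p,p]$, let $N(s)=\mathbb P_0\psi((D-s)/\sqrt p)$, and let $F_s$ be the distribution function of one coordinate under $G_{s,(0,I)}$. Then $N(s)\ge c$, the density of $F_s$ is at least $c$ on $[-2,2]$, and, for $s,s'$ in this range,*

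$$\sup_x|F_s(x)-F_{s'}(x)|\le C|s-s'|/p.$$

PROOF. The first claim follows from (A.2). Put $\Psi(v)=E\psi((v+\chi^2_{p-1})/\sqrt p)$, so that $|\Psi'|\le C/\sqrt p$ and $|\Psi''|\le C/p$. For standard normal $\xi$ we have $N(s)=E\Psi(\xi^2-s)$. The density of $F_s$ is

$$\phi(x)\Big(1+\frac{R(x,s)}{N(s)}\Big),\qquad R(x,s)=\Psi(x^2-s)-E\Psi(\xi^2-s).$$

The remaining claims follow from

$$|R|\le C(1+x^2)/\sqrt p,\qquad|\partial_sR|\le C(1+x^2)/p,\qquad|N'|\le C/\sqrt p.\qquad\square$$

PROOF OF THEOREM 3.1. Put $\zeta=\varepsilon+\sqrt{p/n}$. Every member of $\mathcal K$ has bounded loss, so we may assume that $\zeta$ is below a small constant.

Take $\sigma$ from Proposition 2.4 and put $D^*=D+\sigma$. By (2.1) and the choice of $K$, we have $D^*\ge t+\sqrt p$ outside $A$. Proposition 2.3, applied with $\eta=C(\varepsilon+p/\sqrt n)$, gives

$$P_n|w-w^*|\le C\zeta,\qquad w^*=g\,\psi((D-s)/\sqrt p),\qquad s=t-\sigma.$$

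The number $s$ lies in the range of Lemma A.3, and $|s-t|/p\le C\zeta$.

The function $\psi((D-s)/\sqrt p)$ is an average of indicators of the nested sets $\{D\le r\}$. Their intersections with half-spaces have VC dimension $O(p)$. By Lemma A.1(4), uniformly in $s$ and in half-spaces $B$, and also for $B=\mathbb R^p$,

$$|P_n(w^*I_B)-(1-\pi)N(s)G_{s,(0,I)}(B)|\le C\sqrt{p/n}.$$

Normalizing and using Lemma A.3, we find that (2.5) is at most $C\zeta$ at the true parameter. The same then holds at $\hat\theta_{\rm md}=(\hat\mu,\hat\Sigma)$. Hence, for every unit vector $v$,

$$\sup_x\Big|F_t(x)-F_t\Big(\frac{x-v^T\hat\mu}{(v^T\hat\Sigma v)^{1/2}}\Big)\Big|\le C\zeta.$$

Take $x=\pm1$. The lower bound on the density gives

$$\frac{\pm1-v^T\hat\mu}{(v^T\hat\Sigma v)^{1/2}}=\pm1+O(\zeta).$$

Subtracting and adding these relations yields $v^T\hat\Sigma v=1+O(\zeta)$ and $v^T\hat\mu=O(\zeta)$, uniformly in $v$. □

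PROOF OF THEOREM 3.2. The procedure consists of the filters of Proposition 2.1, $O(\log n)$ semidefinite programs, and a monotone one-dimensional equation. It therefore runs in polynomial time. We prove the error bound, noting that $\Lambda^2\le2$.

Put $D^*=D/\tau$. By (2.1) and $|\tau-1|\le K_0/\sqrt p$, we have $D^*\ge t+\sqrt p$ outside $A$. Let $f=\psi((D^*-t)/\sqrt p)$ and $w^*=gf$. By (A.2), $\mathbb P_0f\ge c$. By symmetry,

$$\mathbb P_0(fx)=0,\qquad\mathbb P_0(fxx^T)=\lambda(\mathbb P_0f)I$$

for a number $\lambda$. Since $\operatorname{Var}D=2p$, we have $|\lambda-1|\le C/\sqrt p$. As $\tau$ is independent of the third batch, Lemma A.1(3) gives

$$P_nw^*\ge c,\qquad\|P_{w^*}x\|+\|P_{w^*}(xx^T)-\lambda I\|\le C\sqrt{p/n}. \tag{A.10}$$

*Location and shape.* Put $\Delta_j=\|m_j\|+\|S_j-\tau I\|_F$. Suppose that

$$\Delta_j\le M_1,\qquad I/M_1\preceq S_j\preceq M_1I. \tag{A.11}$$

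Until $M_1$ is chosen, constants written $C_1$ may depend on it, while those written $C$ or $C_2$ do not.

Let $e=D_{\theta_j}-D^*$. By (A.1), $\operatorname{Var}e\le C_1\Delta_j^2$. The eigenvalues $l_i$ of $\tau S_j^{-1}$ have product one, so

$$0\le\mathbb P_0e=\tau^{-1}\sum_i(l_i-1-\log l_i)+m_j^TS_j^{-1}m_j\le C_1\Delta_j^2.$$

By (2.2), $P_n(ve^2)\le C_1\Delta_j^2$ for every tame $v$. Proposition 2.3 now shows that $w=w(D_{\theta_j})$ satisfies, for all quadratics,

$$|P_n((w-w^*)q)|\le\zeta_j\|q\|_2,\qquad\zeta_j=C\sqrt{p/n}+C_1\Delta_j/\sqrt p.$$

For large $p$, $\zeta_j$ is small. Also $|P_n(w^*q)|\le C\|q\|_2$ by Lemma A.1(2). Normalization therefore gives

$$|P_wq-P_{w^*}q|\le C\zeta_j\|q\|_2. \tag{A.12}$$

Apply (A.12) to linear functions and to $x^TBx-\operatorname{tr}B$, and use (A.10). We obtain $\|m_{j+1}\|\le C\zeta_j$. The covariance of $P_w$ has the form $\lambda(I+R_j)$, with

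$$\|R_j\|\le C\zeta_j,\qquad\|R_j\|_F\le C(p/\sqrt n+\zeta_j).$$

By construction, $S_{j+1}=\tau(I+R_j)/|I+R_j|^{1/p}$. The denominator is $1+O(\|R_j\|_F/\sqrt p)$. Consequently,

$$\|S_{j+1}-\tau I\|\le C\zeta_j,\qquad\Delta_{j+1}\le C_2\,p/\sqrt n+C_1\Delta_j/\sqrt p.$$

Choose $M_1\ge\max(2,2C_2)$ so that (A.11) holds at $j=0$. Then choose $p_0$ so that $C_1/\sqrt p\le1/2$ and $\zeta_j$ is small enough for the preceding estimates. Induction gives (A.11) for every $j$, together with

$$\Delta_j\le2C_2\,p/\sqrt n+2^{-j}M_1.$$

For $j\ge\log_2n$, it follows that $\Delta_j\le Cp/\sqrt n$ and $\zeta_j\le C\sqrt{p/n}$. Hence

$$\|m_{j_*}\|+\|S_{j_*}-\tau I\|\le C\sqrt{p/n}. \tag{A.13}$$

*Scale.* The quadratic $U=(D/\tau-t)/\sqrt p$ has $\|U\|_2\le C$. Taking the trace in (A.10) gives $|P_{w^*}U-b(\tau)|\le Cp/\sqrt n$. At $j=j_*$, combine this with (A.12) and $P_w|e|\le C\Delta_{j_*}$. We get

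$$\big|P_w(D_{\theta_{j_*}}-t)/\sqrt p-b(\tau)\big|\le Cp/\sqrt n,$$

and thus $|b(\hat\tau)-b(\tau)|\le Cp/\sqrt n$.

The laws of $U_a$, reweighted by $\psi$, form an exponential family in which $a$ enters through the factor $e^{-a\sqrt p\,u/2}$. So $b'(a)$ is $-\sqrt p/2$ times the variance of the reweighted law. For $|a-1|\le K_0/\sqrt p$, the density of $U_a$ is at most $C$ and $E\psi(U_a)\ge c$. The reweighted density is therefore bounded, and its variance is at least $c$. Hence $b'(a)\le-c\sqrt p$, which gives $|\hat\tau-\tau|\le C\sqrt{p/n}$. With (A.13), this proves the theorem. □

PROOF OF PROPOSITION 3.1. Put $\omega=1/(3p)$, and define $a\ge1$ by $(1-\pi)\omega+\pi a^2=1$. Let

$$\xi\sim(1-\pi)N(0,\omega)+\tfrac\pi2(\delta_a+\delta_{-a}).$$

Let $\mathbb P^v$ be the law of $\xi v+(I-vv^T)Y$, with $Y\sim N(0,I)$ independent of $\xi$. Its normal component has covariance $I-(1-\omega)vv^T$. Its bad points have squared Mahalanobis distance at least $a^2/\omega\ge3p>r_\alpha^2$. Thus $\varepsilon=0$.

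Let $h_j$ be the orthonormal Hermite polynomials and put $c_j=Eh_j(\xi)$. Then $c_0=1$ and $c_1=c_2=c_3=0$. Cramér's inequality $|h_j(x)|\le2e^{x^2/4}$ gives $c_j^2\le C_\pi$ for all $j$.

On polynomials of degree at most $d$, the functional $E_1-E_0$ is represented in $L_2(E_0)$ by

$$E_v\sum_{1\le|\mathbf j|\le d}\ \prod_{i=1}^nc_{j_i}h_{j_i}(v^Tx_i),\qquad|\mathbf j|=j_1+\dots+j_n.$$

For independent uniform $v,v'$, its squared norm is

$$\sum_{1\le|\mathbf j|\le d}E\langle v,v'\rangle^{|\mathbf j|}\prod_ic_{j_i}^2.$$

A nonzero term with $|\mathbf j|=r$ has at most $r/4$ nonzero indices. There are at most $2^rn^{r/4}$ such terms, and $0\le E\langle v,v'\rangle^r\le(r/p)^{r/2}$. The squared norm is therefore at most

$$\sum_{r=4}^d\big(16C_\pi nd^2/p^2\big)^{r/4}=o(1).$$

The Cauchy–Schwarz inequality, applied to $f-E_0f$, finishes the proof. □
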